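# The Shannon Multicast Capacity of Poisson Wireless Networks under a Decoding Delay Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much multicast traffic can a large wireless network carry if each packet must reach all of its receivers within $\tau$ slots? Existing answers either restrict the relaying protocol or leave the delay unlimited. We answer the question with no restriction on coding or cooperation. The nodes form a Poisson process, and each multicasts to an average of $k$ receivers within distance $s$. The channel has noise, Rayleigh fading known to all nodes, and path loss exponent $\alpha>2$. Put $\gamma=\alpha/2-1$. For every fixed $\tau\ge2$, we show that the multicast transmission capacity is
$$\Theta\big(s^{2-\alpha}\,k^{-1/(1+\gamma+\cdots+\gamma^{\tau-1})}\big).$$
Once $\tau$ exceeds a constant times $\log\log k$, it is $\Theta(s^{2-\alpha}k^{\gamma-1})$ for $\alpha<3$ and
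$$\Theta\big(\min\{(s\sqrt k)^{-1},\ \tau^{\alpha-3}s^{2-\alpha}k^{-(1-\gamma)^+}\}\big)$$
for $\alpha>3$, apart from lower-order gaps at $\alpha=3$ and $\alpha=4$. The converse uses a cut that shrinks as the deadline approaches. The matching schemes relay analog signals through distributed antenna arrays. Without channel knowledge at the transmitters, the long-delay law still holds up to polylogarithmic factors.

**Keywords:** Multicast transmission, decoding delay, network capacity, information theory, stochastic geometry.

## I. Introduction

A multicast packet must reach every intended receiver before its deadline. Short hops save energy but use many slots. Long hops are fast, but they are expensive unless the nodes cooperate as antenna arrays, and cooperation uses slots too. Liu and Andrews [1] introduced the *multicast transmission capacity* (MTC) to measure the throughput of a Poisson network under delay and outage constraints. They asked how many sessions can coexist, and when further transmissions are worth their cost.

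The analysis in [1] covers two protocols: repetition by the source, and relaying through a tessellated cluster. This paper determines the order of the MTC when the protocol is arbitrary. Nodes may use beamforming, network coding, interference alignment or any other causal operation. The result is an information-theoretic throughput–delay law for multicast, and it is new for unicast as well.

### A. Motivation and Related Work

One line of work follows Gupta and Kumar [2] in restricting communication to point-to-point packet links. In that setting, Li [3] and Shakkottai, Liu and Srikant [4] found multicast scaling laws. El Gamal, Mammen, Prabhakar and Shah [5] found the optimal unicast throughput–delay tradeoff, and Zhou and Ying [6] treated multicast with deadlines in mobile networks. These converses do not apply to cooperative physical layers.

A second line allows all codes but ignores delay. Özgür, Lévêque and Tse [7] found the unicast capacity exponent of extended networks, and showed that ordinary multihop attains it when $\alpha\ge3$. Niesen, Gupta and Shah [8] characterized the balanced multicast capacity region of $n$ nodes within a factor $n^{o(1)}$. Özgür and Lévêque [9] gave an achievable throughput–delay curve for hierarchical cooperation in dense networks, without a converse. We know of no earlier scaling converse for these networks that covers all codes and depends on the deadline.

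Several of our tools come from earlier work. Cuts that move in time were formalized for wired networks by Haeupler, Wajc and Zuzic [10], building on lower bounds in distributed computing. Cancelling links by pairing fading states is ergodic interference alignment [11], applied to dense networks in [12]. Matching the fading matrices of successive hops is due to Jeon, Chung and Jafar [13]; see also [14]. We also use percolation highways [15], routing through intermediate nodes [16], noisy network coding [17], and the hierarchical multiple-access recursion of [9].

### B. Main Contributions

Table I lists the notation and Table II summarizes the results.

First, we prove a converse for all codes (Lemma 2). It follows a disc that contracts onto a receiver as the deadline approaches, and it averages over the position of the disc. The averaging is what rules out large gains from beamforming by distant nodes.

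Second, we find the exact order of the MTC for every fixed $\tau\ge2$ (Theorem 1). The scheme gains one level of spatial refinement in every slot, as the converse demands. No node decodes before the last slot.

Third, we find the order for long delays (Theorem 2). The law changes form at $\alpha=3$, and it changes again at $\alpha=4$. The second transition does not occur for unicast or for unlimited delay.

Fourth, we show that much of the law survives when transmitters have no channel knowledge (Theorem 3).

### C. Paper Organization

Section II gives the model. Section III treats short delays, Section IV treats long delays, and Section V concludes. Appendix A contains four auxiliary propositions, and Appendix B contains the main proofs.

**Table I. Notation**

| Symbol | Definition |
|---|---|
| $s$, $k$ | cluster radius, mean number of receivers per session |
| $\tau$, $\epsilon$ | delay constraint in slots, outage constraint |
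| $\alpha$, $P$ | path loss exponent, power per node |
| $\gamma$ | $\alpha/2-1$ |
| $\theta_\tau$ | $(1+\gamma+\cdots+\gamma^{\tau-1})^{-1}$ |
| $C_\epsilon(\tau)$ | multicast transmission capacity |

**Table II. Summary of Main Results**

| Delay | Path loss | Order of $C_\epsilon(\tau)$ |
|---|---|---|
| fixed $\tau\ge2$ | $\alpha>2$ | $s^{2-\alpha}k^{-\theta_\tau}$ |
| $\tau=\Omega(\log\log k)$ | $2<\alpha<3$ | $s^{2-\alpha}k^{\alpha/2-2}$ |
| $\tau=\Omega(\log\log k)$ | $3<\alpha<4$ | $\min\{(s\sqrt k)^{-1},\ \tau^{\alpha-3}s^{2-\alpha}k^{\alpha/2-2}\}$ |
| $\tau=\Omega(\log\log k)$ | $\alpha>4$ | $\min\{(s\sqrt k)^{-1},\ \tau^{\alpha-3}s^{2-\alpha}\}$ |

## II. Network Model and Preliminaries

### A. Clustered Network Model

The nodes form a Poisson point process (PPP) of unit intensity on a square torus of side $L\ge8s$. Every node is the source of one session. Each other node within distance $s$ is a receiver of that session with probability $k/(\pi s^2)$, independently, where $1\le k\le\pi s^2$. A *demand* is a pair consisting of a session and one of its receivers.

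As in [1], the receivers of a typical session form a PPP in a disc, with mean $k$. Unlike in [1], clusters share their nodes, any node may relay for any session, and there is noise.

The channel is a Rayleigh version of that in [7], [8]. In each channel use, node $i$ receives
$$Y_i=\sum_j H_{ij}X_j+Z_i,\qquad H_{ij}\sim\mathcal{CN}(0,\ell_{ij}),\qquad \ell_{ij}=\min\{1,|i-j|^{-\alpha}\},$$
where $Z_i\sim\mathcal{CN}(0,1)$. The fading and noise variables are independent across nodes, links and channel uses. Nodes are full duplex. The term $j=i$ is only a notational convenience, since node $i$ can add or remove it.

All nodes know the positions and demands, and they share common randomness. Except in Theorem 3, they learn the matrix $H$ at the start of each channel use.

### B. Multicast Outage and Transmission Capacity

Time is divided into slots of $W$ channel uses. At the start of each of the slots $1,\dots,T$, every source obtains an independent uniform message of $WR$ nats. A message obtained in slot $g$ is due at the end of slot $g+\tau-1$.

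A node's inputs may be any function of its messages so far, the channel states so far, the common randomness, and its outputs in *earlier slots*. Its expected power, averaged over the $T+\tau-1$ slots, is at most $P$. Thus $\tau$ counts rounds of transmission, as it does in [1] and in the fluid model of [5].

A set of sessions is *served at rate $R$* if, for every $T$, there are codes under which all receivers of these sessions decode on time with probability tending to one as $W\to\infty$. A session outside the served set is in *multicast outage*.

**Definition 1 (Multicast Transmission Capacity).** $C_\epsilon(\tau)$ is the supremum of $(1-\epsilon)R$ over all $R$ with the following property. One can choose, for each realization of the nodes and demands, a set of sessions served at rate $R$, so that the expected number of sessions in outage is at most $\epsilon L^2$.

We fix $\alpha>2$, $P>0$ and $0<\epsilon\le0.1$. The constant $A$, which may grow from line to line, depends only on these three parameters. The same holds for the constants in $\lesssim$ and $\asymp$. All bounds are uniform in $L$.

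### C. Cooperative Transmission Methods

Our schemes are built from streaming tasks. A task has *share* at most $x$ if it occupies at most a fraction $x$ of each slot and costs each node average power at most $xP$. Shares add when tasks are time shared, and delays add when tasks are concatenated. A scheme with share $\lesssim R\,\mathcal E$ therefore achieves a rate $R\gtrsim1/\mathcal E$.

Point-to-point traffic has *load* at most $\Lambda$ if each node sends at total rate at most $\Lambda$ and receives at total rate at most $\Lambda$. A *team of scale* $r\ge1$ is a set of at least $r^2/2$ nodes with diameter at most $3r$.

**Lemma 1.** Any traffic of load $\Lambda$ inside disjoint teams of scale $r$ can be carried with a delay of two slots and total share $\lesssim\Lambda r^{\alpha-2}$.

*Proof.* See Appendix B-A. ∎

A direct link of length $r$ needs energy of order $r^\alpha$ per nat. The second slot buys the array gain $r^2$.

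## III. Multicast Transmission Capacity with Short Delays

### A. The Shrinking Cut

Consider a disc that initially excludes a source and finally contains one of its receivers. The message must enter the disc while the disc is contracting. If the radius drops by $v$ in a slot, only links of length at least $v$ can bring information in during that slot.

**Lemma 2.** Let $u\ge1$ be an integer, $q=u+\tau-1$, and $1\le k'\le k$. Suppose that $s/4\ge\rho_0\ge\cdots\ge\rho_q>0$ and $\rho_q\le s/(4\sqrt{k'})$. Then
$$u\,k'\rho_q^2\,C_\epsilon(\tau)\lesssim\sum_{t=1}^{q}\int_{|x|\le\rho_t}\max\{1,\rho_{t-1}-|x|\}^{2-\alpha}\,dx. \tag{1}$$

*Proof.* See Appendix B-B. ∎

Every converse in this paper is a choice of radii in (1).

### B. Short-Delay Multicast Transmission Capacity

**Theorem 1.** There is a constant $A$ such that, for all $\tau\ge2$, $s\ge A$ and $1\le k\le s^2/\ln^2s$,
$$A^{-\tau}s^{2-\alpha}k^{-\theta_\tau}\ \le\ C_\epsilon(\tau)\ \le\ A^{\tau}s^{2-\alpha}k^{-\theta_\tau}. \tag{2}$$
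The upper bound holds for all $\tau\ge1$ and $k\le\pi s^2$. For each $\tau\ge2$, the lower bound also extends to all $k\le\pi s^2$ once $s$ is large enough in terms of $\tau$.

*Proof.* See Appendix B-C. ∎

**Remark 1.** The exponent has a simple origin. Suppose that after slot $t$ a message is present in $n_t$ evenly spread places, with $n_0=1$ and $n_\tau=k$. Slot $t$ makes $n_t$ copies over distance $s/\sqrt{n_{t-1}}$. With full array gain this costs energy $s^{\alpha-2}n_t/n_{t-1}^\gamma$. The costs are equal when
$$n_t=k^{\theta_\tau(1+\gamma+\cdots+\gamma^{t-1})},\qquad\text{so that}\qquad n_t/n_{t-1}^{\gamma}=k^{\theta_\tau}. \tag{3}$$

**Remark 2.** The repetition protocol of [1] has a factor $k^{-1/\tau}$, which comes from time diversity. Here $\theta_\tau=1/\tau$ when $\alpha=4$. For $\alpha>4$, the exponent $\theta_\tau$ tends to zero exponentially in $\tau$. For $\alpha<4$, it tends exponentially to the positive limit $2-\alpha/2$.

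## IV. Multicast Transmission Capacity with Long Delays

### A. Transport over Multihop

With more slots, a long transfer can be split into shorter cooperative hops. Define
$$e(r,\tau')=\begin{cases}r^{\alpha-2},&\alpha\le3,\\ r+r^{\alpha-2}\,\tau'^{\,3-\alpha},&\alpha>3.\end{cases}$$
Appendix A-C covers the torus by four grids of squares of side $\Theta(s)$. It also defines when such a square is *regular*, which is the case with high probability.

**Lemma 3.** Let $s$ be large, let $\tau'\ge1$ be an integer, and consider the dyadic subsquares of side $r\ge(2\ln s)^{\alpha-1}$ of the regular squares. Any traffic of load $\Lambda$ inside these subsquares can be carried with delay at most $36\tau'$ and total share $\lesssim\Lambda\,e(r,\tau')$.

*Proof.* See Appendix B-D. ∎

### B. Long-Delay Multicast Transmission Capacity

Define
$$\Psi(\tau)=\begin{cases}s^{2-\alpha}k^{\gamma-1},&\alpha\le3,\\ \min\big\{(s\sqrt k)^{-1},\ \tau^{\alpha-3}s^{2-\alpha}k^{-(1-\gamma)^+}\big\},&\alpha>3.\end{cases}$$

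**Theorem 2.** There is a constant $A$ such that the following hold for $s\ge A$, $1\le k\le s^2/(\ln s)^A$ and $\tau\ge A\ln\ln(k+15)$.

(a) If $\alpha\notin\{3,4\}$, then $C_\epsilon(\tau)\asymp\Psi(\tau)$.

(b) If $\alpha=3$, then $\Psi(\tau)\lesssim C_\epsilon(\tau)\lesssim\Psi(\tau)\ln\min\{\tau,s\}$.

(c) If $\alpha=4$ and $\tau\ge A\ln(k+2)$, then $\Psi(\tau)/\ln^2(k+2)\lesssim C_\epsilon(\tau)\lesssim\Psi(\tau)$.

The upper bounds hold for every $\tau\ge2$.

*Proof.* See Appendix B-E. ∎

**Remark 3.** Theorem 1 covers the delays below the range of Theorem 2. For $\alpha\ne4$, its gap there is polylogarithmic in $k$. For $\alpha=4$ and $\tau<A\ln(k+2)$, the gap is at most $\exp(O(\sqrt{\ln k}))$. To see this, use (2) at delay $\min\{\tau,2+\lceil\sqrt{\ln k}\rceil\}$, monotonicity in $\tau$, and the upper bound in (c).

Taking $k=1$ in the two theorems gives the unicast law.

**Corollary 1.** For $k=1$, $\alpha\ne3$, $s\ge A$ and every $\tau\ge2$,
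$$C_\epsilon(\tau)\asymp s^{2-\alpha}\min\{\tau,s\}^{(\alpha-3)^+}.$$

For $\alpha<3$, two slots thus achieve the order of the unconstrained unicast capacity. For $\alpha>3$ and $\tau\le s$, a route of $\tau$ ordinary hops costs energy of order $\tau(s/\tau)^\alpha$ per nat. The capacity exceeds the resulting rate by the factor $(s/\tau)^2$. Cooperation therefore matters at every path loss exponent once the deadline is tight.

The theorems also say when extra slots stop helping multicast. As $k\to\infty$, the MTC reaches a constant fraction of its unconstrained value at a delay of the following order:

- $\ln\ln k$, if $2<\alpha<3$;
- $s/\sqrt k$, if $3<\alpha<4$;
- $s\,k^{-1/(2\alpha-6)}$, if $\alpha>4$.

### C. Capacity without Transmitter Channel Knowledge

The schemes above wait for matching fading states, so they need global channel knowledge and extremely long slots. The next result uses no such matching.

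**Theorem 3.** Suppose that the channel states are available only for decoding, after the channel has been used.

(a) For fixed $\tau\ge1$ and $k=\Theta(s^2)$, the MTC is $\Theta(s^{2-\alpha}k^{-\theta_\tau})$ as $s\to\infty$.

(b) For every $\alpha>2$, $s\ge A$, $k\le s^2/(\ln s)^A$ and $\tau\ge\ln^2s$, the MTC is within a factor $(\ln s)^A$ of $\Psi(\tau)$.

*Proof.* See Appendix B-F. ∎

## V. Conclusions

We have determined how the multicast capacity of a Poisson network depends on the deadline, the cluster radius and the number of receivers, over all coding and relaying schemes. With short delays, each slot allows one level of spatial refinement. With long delays, the deadline sets the hop length. One family of shrinking cuts gives the converse in both regimes.

Three questions remain. The first is to remove the gaps in Theorem 2(b), (c) and Remark 3. The second is to find the fixed-delay exponents for general $k$ without transmitter channel knowledge. The third concerns short slots: we count delay in slots of unbounded length, and we do not claim that the same rates are achievable when delay is counted in channel uses.

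## Appendix A. Useful Propositions

### A. Information Received from Distant Nodes

Fix the node positions and any code, and let $\mathbf H$ denote all channel states. For a given channel use and $j\ge1$, consider the signal that node $i$ receives from nodes at distance at least $2^j$. Let $p_i^{(j)}$ be its conditional second moment given $\mathbf H$. Define $p_i^{(0)}$ in the same way using all nodes.

**Proposition 1.** The time average of $\sum_i\mathbb E\ln(1+p_i^{(j)})$ is at most a quantity $F_j$ that depends only on the positions, and $\mathbb EF_j\lesssim L^2\,2^{-j(\alpha-2)}$.

*Proof.* Let expectations include a uniformly random channel use. Put links of length in $[2^l,2^{l+1})$ in class $l\ge1$, and shorter links in class $0$. Let $q_{i,l}$ be the conditional power that node $i$ receives over class $l$.

For $l\ge j$ set $w_l=2^{\gamma(l-j)}/(1-2^{-\gamma})$, so that $\sum_l1/w_l=1$. By the Cauchy–Schwarz inequality and the subadditivity of $\ln(1+\cdot)$,
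$$\ln(1+p_i^{(j)})\le\sum_{l\ge j}\ln(1+w_lq_{i,l}).$$

Fix $l$ with $r=2^l\le L$; larger classes are empty. Partition the torus into at most $L^2/r^2$ squares with side in $[r,2r]$, and fix one of them. Let $m$ be $r^2$ plus the number of nodes within distance $2r$ of this square.

The class-$l$ links into the square form a matrix $G$ with at most $m$ rows and columns. Its entries are independent Gaussians of variance at most $r^{-\alpha}$. Put $\Xi=\|G\|^2r^\alpha/(4m)$. The unit sphere of $\mathbb C^m$ has a $1/4$-net of size at most $9^{2m}$, and $\|G\|\le2\max|y^*Gx|$ over pairs from the net. Hence
$$\mathbb P[\Xi>x]\le9^{4m}e^{-mx}\le e^{-m(x-9)},\qquad \mathbb E[\Xi\,\mathbf 1_{\Xi>10}]\le11e^{-m}.$$

The total conditional power of the transmitters in $G$ is $mP\zeta$, where $\mathbb E\zeta\le1$. The variable $\zeta$ may depend on $G$. With $\beta=4w_lPmr^{-\alpha}$, concavity gives
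$$\sum_{i\in\text{square}}\ln(1+w_lq_{i,l})\le m\ln(1+\beta\,\Xi\,\zeta).$$
Use $\ln(1+x)\le x$ when $\Xi\le10$. Otherwise use $\ln(1+x)\le\sqrt x$ and the Cauchy–Schwarz inequality. The expectation of the right side is then at most
$$m\big(10\beta+\sqrt{11\beta e^{-m}}\big)\lesssim m\beta,$$
because $\beta\ge4Pr^{2-\alpha}$ and $m\ge r^2$.

Let $F_j$ be the sum of these bounds over squares and classes. Since $\mathbb Em^2\lesssim r^4$, we obtain $\mathbb EF_j\lesssim L^2\sum_{l\ge j}w_l2^{-2\gamma l}\lesssim L^22^{-2\gamma j}$. ∎

### B. Prescribing the Fading by Scheduling

An $M\times M$ matrix of independent $\mathcal{CN}(0,1)$ entries has polar decomposition $\sqrt M\,U\Sigma$, where $U$ is Haar unitary and independent of $\Sigma$. The law of $\Sigma$ is invariant under unitary conjugation, with $\mathbb E\Sigma^2=I$ and $\mathbb E\Sigma^4=2I$. Hölder's inequality therefore gives
$$\mathbb E\Sigma=\kappa_MI,\qquad\kappa_M\ge2^{-1/2}. \tag{4}$$

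A *logical use* consists of pairs $(\mathcal A_e,\mathcal B_e)$ of node sets. The sets in a pair have a common size $M_e$, and their union has diameter at most $D_e$, where $D_e\ge1$. The sets $\mathcal B_e$ are disjoint. Two sets $\mathcal A_e$ are either disjoint, or equal with the same input and the same $D_e$. If $\mathcal A_e$ offers the vector $x_e$, then $\mathcal B_e$ obtains
$$U_e\Sigma_ex_e+z_e, \tag{5}$$
where the noise $z_e$ has covariance at most $I$.

A *frame* is a finite list of logical uses, each assigned to a slot. Its inputs are source symbols or outputs from earlier slots. The matrices $\Sigma$ and the noises are independent of each other and of everything else. The unitaries may have **any joint law** under which those of a single logical use are independent and Haar.

**Proposition 2.** Independent repetitions of a frame can be implemented with arbitrarily small overhead, and with arbitrarily small error in the first and second moments of all signals. Each logical use takes two channel uses. A node that offers the symbol $x$ spends energy $2|x|^2D_e^\alpha/M_e$.

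*Proof.* For a logical use, put $g_e=D_e^{-\alpha}$ and $G_e=\sqrt{M_e}\,U_e\Sigma_e$. Let $G'$ be a fresh standard Gaussian matrix. Define two target channel matrices by
$$H^\pm_{ij}=\begin{cases}\sqrt{g_e}\,(G_e)_{ij}\pm\sqrt{\ell_{ij}-g_e}\;G'_{ij},& i\in\mathcal B_e,\ j\in\mathcal A_e,\\ \pm\sqrt{\ell_{ij}}\;G'_{ij},&\text{otherwise.}\end{cases}$$
Each has the law of the fading matrix. If $\mathcal A_e$ sends $x_e/\sqrt{g_eM_e}$ under both targets and the receivers average their two outputs, the result is (5).

To realize the targets, partition the space of matrices into finitely many classes. For each repetition of the frame, draw the targets from the common randomness and record only their classes. Reserve a separate part of the slot for each transmission of the frame. Within that part, assign each channel use to the next waiting repetition that requests its class.

Requests and channel uses have the same class probabilities. With an arbitrarily small fraction of spare uses, all requests are therefore met with probability tending to one.

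The realized frames are i.i.d. As the partition is refined, their matrices can be coupled to converge to the targets in every $L^p$. All signals are polynomials in these matrices, so their moments converge. ∎

Let $x$ be the vector of independent $\mathcal{CN}(0,1)$ source symbols of a frame. Let $\mathcal U$ collect all the unitaries used to define the frame. We say that $y$ *carries $\xi$ at stage $t$* if, for a constant $\kappa\ge2^{-t/2}$,
$$\mathbb E[y\mid x,\mathcal U]=\kappa\,\xi\qquad\text{and}\qquad\mathbb E[yy^*\mid\mathcal U]\preceq(t+1)I.$$
Source symbols carry themselves at stage $0$, and the property passes to subvectors. We use two further facts.

**(F1)** If the input of (5) carries $\xi$ at stage $t$, then its output carries $U_e\xi$ at stage $t+1$. This follows from (4) and $\mathbb E\Sigma^2=I$.

**(F2)** If a scalar $y$ carries a source symbol $x_\sigma$ at stage $t$, then $I(x_\sigma;y)\ge2^{-t}/(t+1)$. Indeed, the linear estimate of $x_\sigma$ gives $I(x_\sigma;y)\ge-\ln(1-\varrho^2)\ge\varrho^2$, where $\varrho^2=|\mathbb Ey\bar x_\sigma|^2/\mathbb E|y|^2$.

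With independent random Gaussian codebooks, the channel from $x_\sigma$ to $y$ is memoryless across repetitions. After allowing for the approximation in Proposition 2, half the rate in (F2) is achievable per frame. This holds simultaneously at every receiver that obtains such a $y$.

### C. Regular Squares

Put $S=L/\lfloor L/(4s)\rfloor\in[4s,8s]$. Take a grid of squares of side $S$, together with its three shifts by $S/2$ in one or both coordinates. Every disc of radius $s$ lies in a square of one of these grids. Assign each session to such a square, using only the position of its source. The four grids are time shared.

*Tiles* are the dyadic subsquares whose side $b_0$ lies in $[\ln s,2\ln s)$. Their area is $a=b_0^2$. A dyadic subsquare of side $d$ is *good* if it contains at least $d^2/2$ nodes. A square $Q$ of a grid is *regular* if the following hold.

**(R1)** Each tile contains between $a/2$ and $2a$ nodes.

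**(R2)** Each tile contains the receivers of at most $500ka$ demands of sessions assigned to $Q$.

**(R3)** Let $d$ be a dyadic side length with $200\le d<b_0$. In every dyadic subsquare of $Q$, each row or column of tiles is crossed lengthwise by at least $b_0/(2d)$ disjoint paths of edge-adjacent good squares of side $d$.

In each tile satisfying (R1) we fix $\lceil a/2\rceil$ *backbone* nodes. A dyadic square of side $r\ge b_0$ then has between $r^2/2$ and $r^2$ backbone nodes.

**Proposition 3.** For large $s$, the expected number of sessions assigned to irregular squares is at most $\epsilon L^2/2$.

*Proof.* There are $O(s^2)$ tiles in $Q$, and each violates (R1) with probability at most $2e^{-a/8}$.

Given positions satisfying (R1), the count in (R2) is a sum of independent indicators with mean at most $2a\cdot2S^2k/(\pi s^2)\le82ka$. We use the Chernoff bound
$$\mathbb P[X\ge x]\le2^{-x}\qquad\text{for }x\ge6\,\mathbb EX. \tag{6}$$
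It shows that a tile violates (R2) with probability at most $2^{-500ka}$.

For (R3), view the row as an $m\times h$ array of squares of side $d$, where $h=b_0/d$. Suppose it has fewer than $h/2$ disjoint crossings. By Menger's theorem and planar duality, some self-avoiding path with diagonal steps allowed joins its two long sides and contains fewer than $h/2$ good squares. Such a path has $p\ge h$ squares, and more than half of them are not good.

Squares fail to be good independently, each with probability at most $e^{-d^2/8}$. The probability that such a path exists is therefore at most
$$m\sum_{p\ge h}\big(16e^{-d^2/16}\big)^p\le2m\,e^{-b_0d/32}\le16s^{-5}.$$
There are $O(s^2\ln s)$ cases to check. Hence $\mathbb P[Q\text{ is irregular}]\to0$. The Cauchy–Schwarz inequality, applied to the number of nodes in $Q$, completes the proof. ∎

### D. A Quantized Hop

**Proposition 4.** Consider a family of squares of side $r\ge1$ with bounded overlap. In each square, $M$ senders hold data of rate $\Lambda$ each, and any number of disjoint sets of $M$ nodes listen. Without transmitter channel knowledge, the following can be done in one slot, with time fraction $\lesssim\Lambda$ and average power $\lesssim\Lambda r^\alpha/M$ per sender. Each listener forms a description of rate $K\Lambda$, where $K$ is a constant. The descriptions of any one listening set, together with the channel states, determine the senders' data with probability tending to one.

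*Proof.* Time share among a bounded number of subfamilies in which the squares are at least $r$ apart. Senders use independent Gaussian codebooks of power $(2r)^\alpha/M$. The signals from other squares then act as memoryless noise, uncorrelated across listeners. Since $\alpha>2$, the total noise variance is at most a constant $N_0\ge1$. Use the quantization test channel $\hat y=y+\hat z$ with $\hat z\sim\mathcal{CN}(0,N_0)$.

We apply noisy network coding [17, Theorem 1], which is proved with i.i.d. random codebooks. Suppose each listener has a noiseless link of rate $R_1$ to a decoder that knows the block $H$ of gains from the senders to the listening set. The theorem says that rate $R_0$ per sender is achievable if
$$|\mathcal S|R_0<I(x_{\mathcal S};\hat y_{\mathcal T}\mid x_{\mathcal S^c},H)+|\mathcal T^c|R_1-I(y_{\mathcal T^c};\hat y_{\mathcal T^c}\mid x,\hat y_{\mathcal T},H) \tag{7}$$
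for all sets $\mathcal S$ of senders and $\mathcal T$ of listeners with $\mathcal S\cup\mathcal T^c\ne\emptyset$. Only the decoder sees the noiseless links, so their contents can be delivered later.

Put $m_1=|\mathcal S|$ and $m_2=|\mathcal T|$. The last term of (7) is at most $(M-m_2)\ln2$.

For the first term, Gaussian noise is the worst case for a given covariance. Every link in the square has variance at least $(2r)^{-\alpha}$. Lowering the variances to this value cannot increase the expected log-determinant. This is because $z\mapsto\ln\det(I+(B+zB')(B+zB')^*)$ is subharmonic and the excess fading is circularly symmetric.

With $G$ a standard Gaussian $m_2\times m_1$ matrix, the first term is thus at least
$$\mathbb E\ln\det\Big(I+\frac{GG^*}{2N_0M}\Big)\ge\frac{m_1m_2}{2N_0M}-\frac{m_1m_2(m_1+m_2)}{8N_0^2M^2}\ge\frac{m_1m_2}{4N_0M}.$$
Since $m_1\le m_1m_2/M+M-m_2$, condition (7) holds with $R_0=1/(8N_0)$ and $R_1=R_0+1$. Take $K=R_1/R_0$. ∎

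## Appendix B. Proofs of Lemmas and Theorems

### A. Proof of Lemma 1

By Birkhoff's theorem, the traffic matrix of a team is dominated by $\Lambda$ times a convex combination of permutation matrices. It therefore suffices to serve one permutation $\Pi$ in each team.

Use a frame of two logical uses in consecutive slots, each from the team to itself. Their unitaries are $U$ and $\Pi U^*$, where $U$ is Haar and independent across teams. In the second use, each node offers what it received in the first.

By (F1), the final vector carries $\Pi x$ at stage $2$. By (F2), each frame delivers a constant number of nats per node. It takes four channel uses and energy $\lesssim r^\alpha/r^2$ per node. ∎

### B. Proof of Lemma 2

Fix a realization, a set of sessions served at rate $R$, and a code. Fix a point $c$, and let $\mathcal D_t$ be the set of nodes within distance $\rho_t$ of $c$. Let $N(c)$ count the served sessions whose source is outside $\mathcal D_0$ and which have a receiver in $\mathcal D_q$.

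**One cut.** Fix a starting slot $g$. The *targets* are the messages of these $N(c)$ sessions that arrive in slots $g,\dots,g+u-1$. All of them are due by slot $g+q-1$.

Let $\mathcal I$ consist of all other messages, all channel states, the common randomness, and all noise before slot $g$. It is independent of the targets. Let $O_t$ be the outputs of the nodes of $\mathcal D_t$ in slot $g+t-1$.

The discs are nested, and no target originates in $\mathcal D_0$. Hence $\mathcal I,O_1,\dots,O_{t-1}$ determine the inputs of all nodes of $\mathcal D_{t-1}$ in slot $g+t-1$. Likewise, $\mathcal I,O_1,\dots,O_q$ determine every decision made in $\mathcal D_q$ by the end of slot $g+q-1$. Fano's inequality gives
$$uN(c)\,W(R-o(1))\le\sum_{t=1}^qI(\text{targets};O_t\mid\mathcal I,O_1,\dots,O_{t-1}).$$

Write $j(\xi)=\lfloor\log_2\max\{1,\xi\}\rfloor$. For $i\in\mathcal D_t$, put $j=j(\rho_{t-1}-|i-c|)$. If $j\ge1$, all nodes at distance less than $2^j$ from $i$ belong to $\mathcal D_{t-1}$, so their contributions to $Y_i$ are known and can be subtracted. Bound the entropy of each remaining output by the Gaussian entropy given $\mathbf H$. The entropy of $O_t$ given the targets is at least that of the noise. The $t$-th mutual information is therefore at most
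$$\sum_{\text{uses in slot }g+t-1}\ \sum_{i\in\mathcal D_t}\mathbb E\ln\Big(1+p_i^{(j(\rho_{t-1}-|i-c|))}\Big).$$

**Averaging.** Sum over $g=1,\dots,T-u+1$. For each $t$, every slot occurs at most once. Integrate over $c$, and divide by $WT$. Letting $W\to\infty$ and then $T\to\infty$, Proposition 1 yields
$$uR\int N(c)\,dc\le\sum_{t=1}^q\int_{|x|\le\rho_t}F_{j(\rho_{t-1}-|x|)}\,dx.$$
The expectation of the right side is $\lesssim L^2$ times the right side of (1).

**Counting sessions.** It remains to show that $\mathbb E\int N(c)\,dc\gtrsim L^2k'\rho_q^2$. Keep each receiver independently with probability $k'/k$. For a session $\sigma$, let $Z_\sigma$ count the kept receivers farther than $s/2$ from the source. Let $Z'_\sigma$ count the pairs of them within distance $2\rho_q$.

After one receiver is deleted from each such pair, the discs of radius $\rho_q$ around the remaining ones are disjoint. They also lie farther than $\rho_0$ from the source. A served session thus contributes at least $\pi\rho_q^2(Z_\sigma-Z'_\sigma)$ to the integral.

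For a typical session, $Z_\sigma$ is Poisson with mean $\mu=3k'/4$. Hence $\mathbb EZ_\sigma^2\le7\mu^2/3$, and $\mathbb EZ'_\sigma\le2\mu k'\rho_q^2/s^2\le\mu/8$. By the Cauchy–Schwarz inequality, sessions in outage contribute at most $L^2\mu\sqrt{7\epsilon/3}\le L^2\mu/2$ to $\mathbb E\sum_\sigma Z_\sigma$. Therefore
$$\mathbb E\int N(c)\,dc\ge\tfrac38\,\pi\rho_q^2\,\mu L^2.\qquad∎$$

### C. Proof of Theorem 1

Let $n_t$ be as in (3), and write $\theta=\theta_\tau$.

**(i) The upper bound.** Apply Lemma 2 with $u=1$, $k'=k$ and $\rho_t=2^{-t}s/(4\sqrt{n_t})$. Since $\rho_{t-1}-\rho_t\ge\rho_{t-1}/2$,
$$4^{-\tau}s^2\,C_\epsilon(\tau)\lesssim\sum_{t=1}^\tau\rho_t^2\rho_{t-1}^{2-\alpha}\le A^\tau s^{4-\alpha}\sum_{t=1}^\tau\frac{n_{t-1}^\gamma}{n_t}=A^\tau\tau\,s^{4-\alpha}k^{-\theta}.$$

**(ii) The lower bound.** We describe one frame, which delivers one symbol of each session in a regular square $Q$. The squares of one grid run in parallel.

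*Cells and groups.* For $0\le t<\tau$, let $\nu_t$ be the largest power of $4$ not exceeding $n_t$. The *level-$t$ cells* are the $\nu_t$ dyadic subsquares of $Q$ of side $r_t=S/\sqrt{\nu_t}$. They are unions of tiles if $k\le s^2/\ln^2s$. For fixed $\tau$ and large $s$, this is true for all $k\le\pi s^2$, because $n_{\tau-1}=k^{1-\theta\gamma^{\tau-1}}$. Each level-$t$ cell has $M_t=M_0/\nu_t$ backbone nodes.

There are at most $2S^2\le4M_0$ sources. Divide them into at most $4\nu_1$ *level-1 groups* of size $M_1$, padding the last group with other nodes that send dummy symbols. Subdivide these successively into *level-$t$ groups* of size $M_t$. There are at most $4\nu_t$ level-$t$ groups, and all these choices depend only on the positions.

For each level $1\le t<\tau$, and each group $\mathcal G$ and cell $\mathcal C$ of that level, draw an independent Haar unitary $V(\mathcal G,\mathcal C)$ of size $M_t$. We maintain the following invariant.

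> After slot $t$, for every level-$t$ group $\mathcal G$ and cell $\mathcal C$, the backbone of $\mathcal C$ holds a vector that carries $V(\mathcal G,\mathcal C)\,x_{\mathcal G}$ at stage $t$.

*Slot 1.* Each level-1 group transmits in one logical use. The backbones of all level-1 cells listen, with unitaries $V(\mathcal G,\mathcal C)$. This takes at most $4\nu_1$ logical uses and energy $\lesssim S^\alpha/M_1\lesssim\nu_1r_0^{\alpha-2}$ per node.

*Slot $t$, for $1<t<\tau$.* Let $f=\nu_t/\nu_{t-1}$. Take a level-$(t-1)$ group $\mathcal G$ with subgroups $\mathcal G_1,\dots,\mathcal G_f$, and a level-$(t-1)$ cell $\mathcal C$ with subcells $\mathcal C_1,\dots,\mathcal C_f$.

For $e=1,\dots,f$, the backbone of $\mathcal C$ sends its vector for $\mathcal G$ to itself, with unitary
$$\operatorname{diag}\big(V(\mathcal G_{1+e},\mathcal C_1),\dots,V(\mathcal G_{f+e},\mathcal C_f)\big)\;\Pi_e\;V(\mathcal G,\mathcal C)^*.$$
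Indices are taken modulo $f$, and $\Pi_e$ rearranges $x_{\mathcal G}$ into $(x_{\mathcal G_{1+e}},\dots,x_{\mathcal G_{f+e}})$.

All cells do this in parallel. Their unitaries are independent and Haar, because each contains its own factor $V(\mathcal G,\mathcal C)^*$. By (F1), the invariant is preserved. The slot takes at most $4\nu_t$ logical uses and energy $\lesssim t\,\nu_tr_{t-1}^{\alpha-2}$ per node.

*Slot $\tau$.* For each level-$(\tau-1)$ group $\mathcal G$ and cell $\mathcal C$, form the bipartite graph of demands between the sessions of $\mathcal G$ and the nodes of $\mathcal C$. Given positions satisfying (R1), its edges are independent, and each vertex has mean degree at most $41k/\nu_{\tau-1}$. Put
$$\Delta=\big\lceil250k/\nu_{\tau-1}+\log_2(8k/\epsilon)\big\rceil.$$
Discard every demand with an endpoint of degree greater than $\Delta$, and declare its session in outage. By (6), a given demand is discarded with probability at most $2\cdot2^{-\Delta}$. This adds at most $\epsilon L^2/4$ to the expected outage.

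By König's theorem, the remaining graph is a union of $\Delta$ matchings. Complete each matching to a bijection $\Pi$ from $\mathcal G$ to a set of $M_{\tau-1}$ nodes of $\mathcal C$. The backbone of $\mathcal C$ transmits to this set with unitary $\Pi V(\mathcal G,\mathcal C)^*$. Each matched receiver obtains a scalar that carries its session's symbol at stage $\tau$.

We have $k/n_{\tau-1}=k^{\beta}$ with $\beta=\theta\gamma^{\tau-1}\ge A^{-\tau}$, and $\ln k\le k^\beta/\beta$. Hence $\Delta\le A^\tau k/\nu_{\tau-1}$. The last slot therefore takes at most $A^\tau k$ logical uses and energy at most $A^\tau kr_{\tau-1}^{\alpha-2}$ per node.

*The rate.* The channel uses and the energy per node of a frame are both at most
$$A^\tau\sum_{t=1}^\tau n_tr_{t-1}^{\alpha-2}\lesssim A^\tau\tau\,s^{\alpha-2}k^\theta.$$
By (F2), a frame delivers at least $A^{-\tau}$ nats per session. The $\tau$ stages use separate parts of each slot, so successive messages are pipelined. With Proposition 3, the expected outage is below $\epsilon L^2$. ∎

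### D. Proof of Lemma 3

For $\alpha\le3$, apply Lemma 1 to the nodes of each subsquare. Now let $\alpha>3$.

**Highways.** Let $d$ be the smallest dyadic side length that is at least $\max\{200,r/\tau'\}$. Put
$$m=r/d\le\tau',\qquad b=\max\{d,b_0\},\qquad h=b/d.$$
Call the dyadic squares of side $d$ *cells*, and those of side $b$ *blocks*.

Each row of blocks is crossed by at least $h/2$ disjoint paths of good cells. This follows from (R3) if $h>1$, and from (R1) if $h=1$. The row has $mh$ cells, so at least $h/4$ of these paths have at most $4m$ cells. Call these paths *highways*.

Label $\lceil d^2/2\rceil$ nodes in each highway cell. The nodes with the same label along a highway form a *lane*. The row has at least $bd/8$ lanes. Each highway meets every block of the row, and we choose one of its cells in each block as a port.

**One row.** Consider traffic of load $\Lambda'$ within each row of blocks. Split every flow equally among the lanes of its row. It travels to the ports in its own block, then along the lanes, and then from the ports to its destination.

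A block sends and receives at most $2b^2\Lambda'$. A port node therefore has load at most $16h\Lambda'$. By Lemma 1, entry and exit have share $\lesssim h\Lambda'b^{\alpha-2}=h^{\alpha-1}\Lambda'd^{\alpha-2}$. This is at most $m\Lambda'd^{\alpha-2}$. The claim is clear if $h=1$, and otherwise $h^{\alpha-1}d\le b_0^{\alpha-1}\le r$.

The row carries at most $2rb\Lambda'$, so each lane carries at most $16m\Lambda'$. The labelled nodes of two consecutive highway cells form a team of scale $d$. Time share between the even and the odd steps of the highways, so that these teams are disjoint. Lemma 1 gives share $\lesssim m\Lambda'd^{\alpha-2}$.

The total delay is at most $2(4m+2)\le12\tau'$. The same construction works for columns.

**General traffic.** Split each flow equally among the $r/b$ columns of blocks. Each part moves along its source's row to its column, along that column to the destination's row, and along that row to the destination. At each turn, spread it evenly over the nodes of the block.

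A turning block handles a fraction $b/r$ of the traffic that starts or ends in one row. All three moves therefore have load at most $4\Lambda$. The delay is at most $36\tau'$, and the share is $\lesssim\Lambda rd^{\alpha-3}\lesssim\Lambda e(r,\tau')$. ∎

### E. Proof of Theorem 2

**(i) The upper bound.** Let $1\le k'\le k$, $\rho=s/(8\sqrt{k'})$ and $v=\rho/(2\tau)$. Apply Lemma 2 with $u=\tau$ and $\rho_t=2\rho-tv$. Then $\rho\le\rho_q\le2\rho$, and (1) gives
$$C_\epsilon(\tau)\lesssim\frac{\rho}{s^2}\int_v^{2\rho}\max\{1,\xi\}^{2-\alpha}\,d\xi.$$
The integral is $\lesssim\rho^{3-\alpha}$ for $\alpha<3$, and $\lesssim\ln\min\{\tau,s\}$ for $\alpha=3$. Taking $k'=k$ proves these two cases.

For $\alpha>3$, the integral is $\lesssim\min\{1,v^{3-\alpha}\}$, so
$$C_\epsilon(\tau)\lesssim\min\big\{(s\sqrt{k'})^{-1},\ \tau^{\alpha-3}s^{2-\alpha}k'^{\,\gamma-1}\big\}.$$
The choices $k'=k$ and $k'=1$ together give $C_\epsilon(\tau)\lesssim\Psi(\tau)$.

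**(ii) The lower bound.** We serve all sessions in regular squares. Put $j_*=\lfloor\log_4k\rfloor$, $r_*=S2^{-j_*}\asymp s/\sqrt k$ and $\tau'=\lfloor\tau/500\rfloor$. For large $A$, the hypothesis on $k$ gives
$$r_*\ge(2\ln s)^{\alpha-1}\qquad\text{and}\qquad r_*^{\min\{1,\alpha-2\}}\ge a^{\alpha/2}. \tag{8}$$
Choose integers $0=j_0<\cdots<j_J=j_*$ and delay parameters $\tau_1,\dots,\tau_J$, as specified below. A set of nodes *stores* a message if the message is split evenly among them. The scheme in a square $Q$ has four phases.

1. Each source spreads its message so that $Q$ stores it. The load is at most $R$. Use Lemma 3 with parameter $\tau'$.
2. For $i=1,\dots,J$, each dyadic square of side $S2^{-j_{i-1}}$ copies all messages of $Q$ to each of its subsquares of side $S2^{-j_i}$, which then stores them. By (R1), the load is at most $4\cdot4^{j_i}R$. Use Lemma 3 with parameter $\tau_i$.
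3. For each demand, the square of side $r_*$ containing the receiver copies the message so that the receiver's tile stores it. By (R1) and (R2), the load is at most $1000kR$. Use Lemma 3 with parameter $\tau'$.
4. Each tile delivers these messages to their receivers. The load is at most $500kaR$. By Lemma 1, the share is $\lesssim kRa^{\alpha/2}$.

By (8), the share of phase 4 is $\lesssim kR\,e(r_*,\tau')$. The total share is thus $\lesssim R\,\mathcal E$, where
$$\mathcal E=e(S,\tau')+k\,e(r_*,\tau')+\sum_{i=1}^J4^{j_i}\,e(S2^{-j_{i-1}},\tau_i). \tag{9}$$
The total delay is at most $36(2\tau'+\sum_i\tau_i)+2$. The first two terms of (9) are $\lesssim1/\Psi(\tau)$ by substitution. It remains to bound the sum.

*The case $\alpha\ne4$.* Put $\eta=\frac12\min\{\frac12,|1-\gamma|\}$, and define
$$\delta_i=\min\{j_{i-1},\,j_*-j_{i-1}\},\qquad j_i=j_{i-1}+1+\lfloor\eta\delta_i\rfloor,\qquad\tau_i=\big\lceil\tau'/(1+\delta_i)^2\big\rceil,$$
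stopping when $j_i=j_*$. The levels first move geometrically away from $0$, and then geometrically towards $j_*$. Hence $J\lesssim\ln\ln(k+15)$. Each integer occurs at most twice among the $\delta_i$, so $\sum_i\tau_i\le J+4\tau'$. For large $A$, the delay is therefore at most $\tau$.

Let $N_i=4^{j_{i-1}}$. Then
$$4^{j_i}\le4\cdot4^{\eta\delta_i}N_i,\qquad N_i^{1-\gamma}\le k^{(1-\gamma)^+}4^{-|1-\gamma|\delta_i},\qquad N_i^{1/2}\le\sqrt k\,4^{-\delta_i/2}.$$
The terms of the sum in (9) that contain $r^{\alpha-2}$ total
$$\lesssim\frac{s^{\alpha-2}k^{(1-\gamma)^+}}{\tau^{(\alpha-3)^+}}\sum_i(1+\delta_i)^{2\alpha}\,4^{(\eta-|1-\gamma|)\delta_i}\lesssim\frac{s^{\alpha-2}k^{(1-\gamma)^+}}{\tau^{(\alpha-3)^+}}.$$
For $\alpha>3$, the remaining terms total $\lesssim s\sqrt k\sum_i4^{(\eta-1/2)\delta_i}\lesssim s\sqrt k$. Hence $\mathcal E\lesssim1/\Psi(\tau)$.

*The case $\alpha=4$.* Take $j_i=i$ and $\tau_i=\lfloor\tau'/j_*\rfloor$, which is at least $1$ for large $A$. The delay is at most $\tau$. The sum in (9) is $\lesssim s\sqrt k+s^2j_*^2/\tau$, so $\mathcal E\lesssim\ln^2(k+2)/\Psi(\tau)$. ∎

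### F. Proof of Theorem 3

The upper bounds follow from Theorems 1 and 2, since less channel knowledge cannot increase the capacity.

**(a)** We deliver every message of a regular square to all its nodes. Use the cells of Appendix B-C with $k=\pi s^2$, and set $M_\tau=1$. Then $M_0/M_t\asymp n_t$ for all $t\le\tau$.

In slot $t$, the data holders of each level-$(t-1)$ cell take turns applying Proposition 4 in groups of $M_t$. For $t=1$, these holders are the sources. For $t<\tau$, the backbones of all subcells listen, and their descriptions become the new data. For $t=\tau$, each node listens by itself.

Before slot $t$, each holder has data of rate at most $4K^{t-1}\nu_{t-1}R$. The share of slot $t$ is therefore
$$\lesssim K^tR\,(M_0/M_t)\,r_{t-1}^{\alpha-2}\lesssim K^tR\,s^{\alpha-2}(s^2)^{\theta_\tau}.$$
Every node decodes the descriptions level by level in reverse order, and finally decodes the messages.

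**(b)** Run the scheme of Theorem 2, but take $d\ge b_0$ in the proof of Lemma 3. This loses at most a polylogarithmic factor. Each team that occurs now lies in a dyadic square of side at least $b_0$, or in a $2\times2$ block of such squares. These enclosing squares have bounded overlap at each scale.

It suffices to replace Lemma 1, in enclosing squares of side $r$, by a scheme with delay $O(\ln\ln s)$ and share $\Lambda r^{\alpha-2}(\ln s)^{O(1)}$. We can then run the construction with $\tau/O(\ln\ln s)$ in place of $\tau$. Since $\tau\ge\ln^2s$, this value still meets the delay hypotheses of Theorem 2.

First move the traffic between nodes and the backbones of their tiles by time division, using Proposition 4 with $M=1$. The share is $\Lambda(\ln s)^{O(1)}$. Next, split each flow evenly over all $M_0$ backbone nodes of the square as intermediates. What remains is two all-to-all exchanges, each with rate $\lesssim\Lambda/M_0$ per ordered pair.

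For such an exchange, define nested cells starting from $\nu_0=1$. Put $\nu_t=f_t\nu_{t-1}$, where $f_t$ is the least power of $4$ exceeding $\nu_{t-1}^\gamma$. Reduce the last such factor so as to stop at the tiles. Then add a final level of single nodes, with $f_t=\lceil a/2\rceil$. There are $O(\ln\ln s)$ levels. Let $M_t$ be the number of backbone nodes in a level-$t$ cell, and let $r_t$ be the side of that cell.

Before slot $t$, the data for a destination is held by the $M_{t-1}$ backbone nodes of its level-$(t-1)$ cell, each at rate $\lesssim K^{t-1}\Lambda/M_{t-1}$. These nodes apply Proposition 4 in $f_t$ turns, while the backbone of the destination's level-$t$ cell listens. The $M_{t-1}$ destinations in the cell are served one after another. The share of slot $t$ is
$$\lesssim K^t\Lambda\,f_t\,r_{t-1}^{\alpha-2}\lesssim K^t\Lambda\,a\,r^{\alpha-2}.$$
Each destination decodes in reverse order. Since $K^{O(\ln\ln s)}$ is polylogarithmic in $s$, the proof is complete. ∎
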